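\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\title{Cones over K3 surfaces via Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

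\begin{abstract}
We give a short proof of a theorem of Coughlan and Sano: for a general
primitively polarised K3 surface of genus $g$, the affine cone can be smoothed
when $g\le10$ or $g=12$, and has only conical deformations otherwise. The
vanishing theorem behind this result is checked on one Kummer surface in each
genus, where it reduces to Riemann--Roch and Kodaira vanishing for line bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
This note is about which affine cones over K3 surfaces can be smoothed.
The terminology is fixed in \ref{sec!basic}.

Schlessinger \cite{Schl} showed that cones over projectively normal abelian
varieties of dimension at least $2$ have no smoothings. The cotangent bundle is
trivial in that case, so the proof needs only the cohomology of line bundles.
For K3 surfaces, as for elliptic curves \cite{Pinkham}, the answer depends on
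the degree. It was found by Coughlan and Sano.

\begin{thm}[\cite{CS}]\label{thm!main}
Let $(S,L)$ be a general primitively polarised K3 surface of genus $g\ge2$, and
let $X$ be its affine cone.
\begin{itemize}
\item[\rm(i)] If $g\le10$ or $g=12$, then $X$ is smoothable.
\item[\rm(ii)] If $g=11$ or $g\ge13$, then $X$ has only conical deformations
and is not smoothable.
\end{itemize}
\end{thm}

We give a proof in which part (ii), like the abelian case, comes down to line
bundles.

\subsection{}
The difficulty of the theorem lies in showing, for $g=11$ and $g\ge13$, that
\begin{equation}\label{eq!vanishing}
H^1(S,\Omega^1_S(kL))=0\quad\text{for all }k\ge1.
\end{equation}
In \cite{CS}, the case $k\ge2$ is deduced from a criterion of Wahl and from
Green's conjecture for curves on K3 surfaces, proved by Voisin and
Aprodu--Farkas. The case $k=1$ is deduced, following Beauville \cite{Beauville},
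from the theorem of Mori and Mukai \cite{MM,Mukai} that the moduli map
$(S,C)\mapsto C$, with $C\in|L|$, is generically finite.

Totaro \cite[Lemma 3.5]{Totaro} later reduced $k\ge2$ to $k=1$ by a short
induction. He also obtained the case $k=1$ for every surface of Picard rank one
in these genera, using the extension theory of Ciliberto--Dedieu--Sernesi and
the work of Arbarello--Bruno--Sernesi and Feyzbakhsh on Mukai's programme, and
he studied the same group on elliptic K3 surfaces \cite[\S\S3, 6]{Totaro}.
The case $k=1$ can also be approached by projective degeneration.
Ciliberto, Lopez and Miranda \cite{CLM} degenerate $S$ to a union of planes and
compute the corank of a Gaussian map. A recent preprint of Mukherjee
\cite{Mukherjee}, with an appendix joint with Deopurkar, degenerates $S$ to a
K3 carpet and estimates the sections of its twisted normal bundle.

\subsection{}
We use none of these results on \eqref{eq!vanishing}, and work directly on a
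smooth surface.

\begin{thm}\label{thm!kummer}
For $g=11$ and for each $g\ge13$, there is a Kummer surface $S$ with a primitive
polarisation $L$ of genus $g$ which satisfies \eqref{eq!vanishing}.
\end{thm}

The idea is as follows. Let $E\sim2\delta$ be the sum of the sixteen exceptional
curves on $S$. The two constant $1$-forms of the abelian surface give an exact
sequence
\[
0\to\Oh_S(-\delta)^{\oplus2}\to\Omega^1_S\to\Omega^1_E\to0,
\]
so it suffices to prove $H^1(S,kL-\delta)=0$. For our choice of $L$, the divisor
$kL-\delta$ is ample when $k\ge2$. When $k=1$, a member of $|L-\delta|$ can have
only one component outside $E$, and Riemann--Roch gives the vanishing.
A single construction covers all $g\ge13$, and a variant covers $g=11$.

\subsection{}
As far as we know, this use of Kummer surfaces is new. The facts about them in
Section~\ref{sec!kummer} are elementary, and we claim no novelty for those; see
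Bauer \cite{Bauer} and Garbagnati--Sarti \cite{GS} for divisors and ampleness on
these surfaces.

The other two steps follow the same route as \cite{CS}. The passage from
\eqref{eq!vanishing} to conical deformations is due to Schlessinger. The
smoothings in low genus come from the classical examples of Fano 3-folds, by
Beauville's deformation argument and Pinkham's method of sweeping out the cone.
We include proofs of both steps. Apart from textbook results, we quote only the
irreducibility of the moduli space and the examples listed in
\ref{sec!smoothing}.

\subsection{}
The ground field is $\C$, and line bundles on $S$ are written additively. The
moduli space $\mathcal F_g$ of K3 surfaces with a primitive ample class $L$ of
square $2g-2$ is irreducible of dimension $19$
\cite[Corollary 6.4.4]{Huybrechts}. The word \emph{general} refers to a nonempty
Zariski open subset of $\mathcal F_g$.

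\section{Affine cones}\label{sec!cones}

\subsection{Basic notions}\label{sec!basic}
Let $(S,L)$ be a polarised K3 surface of genus $g$. Recall that $H^1(S,kL)=0$
for all $k\in\ZZ$. Choose homogeneous generators to write
\[
R=\bigoplus_{k\ge0}H^0(S,kL)=P/I,\qquad P=\C[x_1,\dots,x_n],\quad\deg x_i=w_i>0.
\]
The \emph{affine cone} $X=\Spec R$ is a normal 3-fold, and the complement of its
vertex is a $\C^*$-bundle $p\colon U\to S$ with
$p_*\Oh_U=\bigoplus_{k\in\ZZ}\Oh_S(kL)$. We call $X$ \emph{smoothable} if it is
a fibre of a flat family of finite type, over an integral variety, whose general
fibre is smooth. The first order deformations of $X$ form the graded module
\[
T^1_X=\coker\big(\Der(P,R)\to\Hom_P(I,R)\big).
\]

Let $B$ be a local Artin $\C$-algebra with residue field $\C$, and put
$P_B=P\otimes B$. A \emph{cone over $B$} is a $B$-flat quotient $P_B/I_B$, where
$I_B$ is a homogeneous ideal reducing to $I$. Taking $\Proj$ identifies cones
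over $B$ with embedded deformations $S_B$ of $S\subset\Proj P$. The inverse
sends $S_B$ to $\bigoplus_{k\ge0}H^0(S_B,\Oh(k))$. Indeed, $\Oh(1)$ is
invertible near $S$ because $\C^*$ acts freely on $U$. The vanishing of
$H^1(S,kL)$ then shows that this ring is $B$-flat and reduces to $R$, and it is
a quotient of $P_B$ by Nakayama's lemma.

Forgetting the grading thus gives a morphism of functors $\Hilb_S\to\Def_X$. As
in \cite{CS}, we say that $X$ has \emph{only conical deformations} if this
morphism is formally smooth. Every infinitesimal deformation of $X$ is then
isomorphic to a cone.

\begin{prop}[{cf.~\cite{Schl}, \cite[Theorem 12.1]{Artin}}]\label{prop!cones}
Suppose that $g\ge3$ and that \eqref{eq!vanishing} holds. Then:
\begin{itemize}
\item[\rm(i)] $T^1_X$ is concentrated in degree $0$;
\item[\rm(ii)] $X$ has only conical deformations;
\item[\rm(iii)] $X$ is not smoothable.
\end{itemize}
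\end{prop}

\begin{proof}
(i) Since $X$ is normal, the reflexive modules $\Der(P,R)$ and $\Hom_P(I,R)$ are
the spaces of sections of $\T_{\A^n}|_U$ and $N_{U/\A^n}$. Hence
$T^1_X\subset H^1(U,\T_U)$. The sequence $0\to\Oh_U\to\T_U\to p^*\T_S\to0$ and
the vanishing of $H^1(S,kL)$ give
\[
T^1_X(k)\subset H^1(S,\T_S(kL)).
\]
As $\T_S\cong\Omega^1_S$, this group vanishes for $k>0$ by \eqref{eq!vanishing},
and then for $k<0$ by Serre duality.

(ii) Let $B'\to B=B'/(\epsilon)$ be a small extension, so that $\epsilon$ is
killed by the maximal ideal $\mathfrak m$ of $B'$. Let $R'$ be a deformation of
$R$ over $B'$ which restricts to a cone $P_B/I_B$. Lifting the generators, we
write $R'=P_{B'}/I'$ with $I'$ reducing to $I_B$. It suffices to make $I'$
homogeneous by an automorphism of $P_{B'}$ which is the identity modulo
$\epsilon$.

By flatness, $I'/\mathfrak mI'=I$, $\epsilon R'\cong R$ and
$I'\cap\epsilon P=\epsilon I$. The Euler derivation
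$\eta=\sum w_ix_i\,\partial/\partial x_i$ preserves $I_B$. So
$F\mapsto\eta F\bmod I'$ is a $P_{B'}$-linear map $I'\to\epsilon R'$, and it
defines an element $\varphi\in\Hom_P(I,R)$, with homogeneous components
$\varphi_k$. By (i), the homomorphism $\sum_{k\ne0}\varphi_k/k$ is induced by a
derivation $\xi$ of $P$.

Let $F\in I'$ lift a homogeneous element of degree $e$ of $I_B$, and let
$f\in I$ be its reduction. Write $F=F_e+\epsilon\sum_{k\ne0}h_k$, with $F_e$ of
degree $e$ and $h_k\in P$ of degree $e+k$. Since
$\eta F-eF=\epsilon\sum kh_k$, we have $\varphi_k(f)=kh_k$ in $R$. Therefore
$\xi f\equiv\sum h_k\bmod I$, that is,
\[
(1-\epsilon\xi)F\in F_e+\epsilon I.
\]
These elements $F$, together with $\epsilon I$, span $I'$. Hence the
automorphism $1-\epsilon\xi$ takes $I'$ to a homogeneous ideal.

(iii) Suppose that $X$ is smoothable. After base change we have a deformation
$\mathcal X\to Z$ over a smooth pointed curve with local parameter $t$, whose
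fibres over $t\ne0$ are smooth. Near the vertex, the ideal
$\Fitt_3(\Omega^1_{\mathcal X/Z})$ defines the singular locus of the fibres, so
it contains some power $t^r$.

By (ii), the restriction of $\mathcal X$ to $B=\C[t]/(t^{r+1})$ is a cone. Let
$J$ be its ideal of elements of positive degree, and $v$ the section defined by
$J$. The degree $1$ part of $v^*\Omega^1_{\mathcal X/Z}=J/J^2$ is a free direct
summand of rank $g+1>3$, so $\Fitt_3(J/J^2)=0$. Fitting ideals commute with
pullback, so $t^r=0$ in $B$. This is a contradiction.
\end{proof}

\section{Kummer surfaces}\label{sec!kummer}

\subsection{The cotangent bundle}
Let $A$ be an abelian surface. Let $\sigma\colon\tilde A\to A$ be the blowup of
its $2$-torsion points $p_1,\dots,p_{16}$, with exceptional curves $\tilde E_i$.
The involution $-1$ lifts to $\tilde A$, and the quotient
$\pi\colon\tilde A\to S$ is the Kummer surface of $A$. The branch divisor
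$E=\sum E_i$ consists of sixteen disjoint smooth rational curves of square $-2$.
The anti-invariant part of $\pi_*\Oh_{\tilde A}$ is a line bundle
$\Oh_S(-\delta)$ with $2\delta\sim E$. Thus
\[
\delta\cdot E_i=-1,\qquad\delta^2=-8.
\]

\begin{lem}\label{lem!cotangent}
There is an exact sequence
\[
0\to\Oh_S(-\delta)^{\oplus2}\to\Omega^1_S\to\Omega^1_E\to0.
\]
In particular, if $D$ is ample and $H^1(S,D-\delta)=0$, then
$H^1(S,\Omega^1_S(D))=0$.
\end{lem}

\begin{proof}
Let $dz_1,dz_2$ be a basis of $H^0(A,\Omega^1_A)$. If $f_1,f_2$ are
anti-invariant local functions on $\tilde A$, then $f_1dz_1+f_2dz_2$ is
invariant, and so descends to $S$. This defines the first map, which is an
isomorphism away from $E$.

Centre $z_1,z_2$ at $p_i$. Up to exchanging them, a chart of $\tilde A$ along
$\tilde E_i$ is given by $z_1=u$, $z_2=uv$. Then $s=u^2$ and $v$ are coordinates
on $S$, the curve $E_i$ is $s=0$, and $u$ generates $\Oh_S(-\delta)$. The image
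of our map is generated by
\[
u\,dz_1=\tfrac12\,ds\qquad\text{and}\qquad u\,dz_2=\tfrac12\,v\,ds+s\,dv.
\]
So it equals $\langle ds,\,s\,dv\rangle$, which is the kernel of
$\Omega^1_S\to\Omega^1_E$.

For the last assertion, $\Omega^1_{E_i}(D)$ has degree $D\cdot E_i-2\ge-1$ on
$\P^1$, so its $H^1$ vanishes.
\end{proof}

\subsection{Divisors}
Fix $d\ge1$. From now on $A$ is a very general abelian surface with a
polarisation $\theta$ of type $(1,d)$, so that $\NS(A)=\ZZ\theta$ and
$\theta^2=2d$. For a divisor $D$ on $S$, define the integer $a(D)$ by
\[
\pi^*D=a(D)\,\sigma^*\theta-\sum(D\cdot E_i)\tilde E_i\quad\text{in }\NS(\tilde A).
\]
Then $a$ is additive and $a(E_i)=a(\delta)=0$. Any integral curve $C$ other than
the $E_i$ has $a(C)\ge1$, because $\sigma_*\pi^*C$ is effective and nonzero.
Taking squares gives
\begin{equation}\label{eq!square}
2D^2=2d\,a(D)^2-\sum(D\cdot E_i)^2.
\end{equation}

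The next lemma is part of the classical description of $\Pic S$; compare
\cite[\S4.7]{BL} and \cite[\S2.1]{GS}.

\begin{lem}\label{lem!parity}\leavevmode
\begin{itemize}
\item[\rm(i)] If $d$ is even, there is a divisor $L$ with $a(L)=1$ which has
degree $2$ on four of the $E_i$ and degree $1$ on the other twelve.
\item[\rm(ii)] For any $d$, there is a divisor $L$ with $a(L)=2$ which has
degree $1$ on every $E_i$.
\item[\rm(iii)] If $d$ is odd and $a(D)=1$, then at least six of the numbers
$D\cdot E_i$ are even.
\end{itemize}
\end{lem}

\begin{proof}
Write $A=\C^2/\Lambda$. A symplectic basis of $\Lambda$ gives coordinates
$x_1,y_1,x_2,y_2\in\mathbb F_2$ on $\Lambda/2\Lambda\cong A[2]$. By the
Appell--Humbert theorem, the symmetric line bundles $\Theta$ of class $\theta$
correspond to the semicharacters $(-1)^q$, where
\[
q=x_1y_1+d\,x_2y_2+(\text{a linear form}).
\]
The involution of $A$ lifts to an involution of $\Theta$ in two ways, induced by
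$(z,\tau)\mapsto(-z,\pm\tau)$ on $\C^2\times\C$. These act on the fibre over
$p_i$ by $\pm(-1)^{q(p_i)}$. They therefore act on the fibres of
$\sigma^*\Theta(-\sum b_i\tilde E_i)$ along $\tilde E_i$ by
$\pm(-1)^{q(p_i)+b_i}$.

A line bundle on $\tilde A$ descends to $S$ exactly when the involution has a
lift acting trivially on its fibres along all the $\tilde E_i$. Hence integers
$b_i$ occur as the degrees $D\cdot E_i$ of a divisor with $a(D)=1$ if and only
if the function $p_i\mapsto b_i\bmod2$ has the form
\[
x_1y_1+d\,x_2y_2+(\text{an affine function}).
\]

For (i), use the function $x_1y_1+1$, which has four zeros. For (ii), take any
$D$ with $a(D)=1$ and put $L=2D+\sum(D\cdot E_i)E_i-\delta$. In (iii), the
function is a translate of $x_1y_1+x_2y_2$ or of $x_1y_1+x_2y_2+1$, and these
have ten and six zeros respectively.
\end{proof}

\begin{lem}\label{lem!ample}
Suppose that $a(D)>0$, that $D^2>2a(D)^2$, and that $D\cdot E_i>0$ for all $i$.
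Then $D$ is ample.
\end{lem}

\begin{proof}
Let $C$ be an integral curve other than the $E_i$, and put $m=a(D)$ and
$n=a(C)\ge1$. Since $a(nD-mC)=0$, formula \eqref{eq!square} gives
$(nD-mC)^2\le0$. As $C^2\ge-2$, we get
\[
2mn\,D\cdot C\ge n^2D^2+m^2C^2\ge D^2-2m^2>0.
\]
The Nakai--Moishezon criterion now applies.
\end{proof}

\section{Proof of Theorem \ref{thm!main}}\label{sec!proof}

We first prove Theorem \ref{thm!kummer}, and then the two parts of
Theorem \ref{thm!main}.

\subsection{The polarisations}
For $g\ge13$, take $d=2g+12$ and $L$ as in Lemma \ref{lem!parity}(i). For
$g=11$, take $d=7$ and $L$ as in Lemma \ref{lem!parity}(ii). From
\eqref{eq!square} and $\delta^2=-8$ we obtain the following numbers.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 & d & a(L) & L^2 & L\cdot\delta & (2L-\delta)^2 & (L-\delta)^2\\ \hline
g\ge13 & 2g+12 & 1 & 2g-2 & 10 & 8g-56 & 2g-30\\
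g=11 & 7 & 2 & 20 & 8 & 40 & -4
\end{array}
\]
In both cases $L$ has genus $g$, and it is ample by Lemma \ref{lem!ample}. It is
primitive because it has degree $1$ on some $E_i$. By
Lemma \ref{lem!cotangent}, it remains to show that $H^1(S,kL-\delta)=0$ for all
$k\ge1$.

\subsection{Vanishing for $k\ge2$}
Lemma \ref{lem!ample} applies to $2L-\delta$, since $8g-56>2\cdot2^2$ for
$g\ge13$, and $40>2\cdot4^2$ for $g=11$. So $kL-\delta=(2L-\delta)+(k-2)L$ is
ample, and $H^1(S,kL-\delta)=0$ by Kodaira vanishing.

\subsection{Vanishing for $k=1$}
Put $M=L-\delta$. Then $M\cdot E_i\ge2$ for all $i$, and
$\chi(M)=2+\frac12M^2\ge0$ by the table. Also $h^2(M)=h^0(-M)=0$, because
$a(-M)<0$. So it is enough to prove that
\[
h^0(M)\le\chi(M).
\]
This is clear if $|M|$ is empty. Otherwise, let $N=\sum n_iE_i$ be the part of
the fixed divisor of $|M|$ supported on $E$. A general member $C$ of $|M-N|$
contains no $E_i$, and
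\[
h^0(C)=h^0(M),\qquad C^2=M^2-2M\cdot N+N^2\le M^2,\qquad
C\cdot E_i=M\cdot E_i+2n_i\ge2.
\]

We claim that $C$ is integral. Each component of $C$ contributes at least $1$ to
$a(C)=a(L)$, so this is immediate for $g\ge13$. If it fails for $g=11$, then
$C=C_1+C_2$ for integral curves $C_j$, possibly equal, with $a(C_j)=1$. Put
$b_i=C_1\cdot E_i$. Since $C\cdot E\ge32$, we may assume that $\sum b_i\ge16$.
Since $C_1^2\ge-2$, formula \eqref{eq!square} gives $\sum b_i^2\le18$. Hence
\[
\sum(b_i-1)^2\le18-32+16=2.
\]
But at least six of the $b_i$ are even, by Lemma \ref{lem!parity}(iii). This
contradiction proves the claim.

An integral curve $C$ on a K3 surface has $h^1(C)=h^1(-C)=0$. Therefore
\[
h^0(M)=h^0(C)=2+\tfrac12C^2\le2+\tfrac12M^2=\chi(M),
\]
and Theorem \ref{thm!kummer} is proved.\qed

\subsection{The general surface of genus $g=11$ or $g\ge13$}
Polarised K3 surfaces of genus $g$ form a bounded family. By relative Serre
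vanishing and base change, there is an integer $k_0$ such that
$H^1(S,\Omega^1_S(kL))=0$ for all of them and all $k>k_0$. Semicontinuity for
$k=1,\dots,k_0$ shows that \eqref{eq!vanishing} defines a Zariski open subset of
$\mathcal F_g$. This subset is nonempty by Theorem \ref{thm!kummer}, so
Proposition \ref{prop!cones} gives Theorem \ref{thm!main}(ii).\qed

\subsection{Smoothings for $g\le10$ and $g=12$}\label{sec!smoothing}
Each of the following classical constructions, with general choices, gives a
smooth Fano 3-fold $W$ with $H^2(W,\ZZ)=\ZZ K_W$, with $(-K_W)^3=2g-2$, and with
$|{-K_W}|$ base point free; see \cite{Mukai} and \cite[\S12.2]{IP}. We need only
these examples, not the classification.
\begin{itemize}
\item $g=2$: the double cover of $\P^3$ branched in a sextic.
\item $g=3,4,5$: complete intersections of types $(4)$, $(2,3)$, $(2,2,2)$ in
$\P^4$, $\P^5$, $\P^6$.
\item $g=6$: the section of $G(2,5)$ by two hyperplanes and a quadric.
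\item $g=7,8,9,10$: linear sections of the spinor 10-fold in $\P^{15}$, of
$G(2,6)\subset\P^{14}$, of $LG(3,6)\subset\P^{13}$, and of the adjoint
$G_2$-variety in $\P^{13}$.
\item $g=12$: the locus in $G(3,7)$ of subspaces isotropic for three skew forms.
\end{itemize}
Take a smooth $S\in|{-K_W}|$ and put $L=-K_W|_S$. Then $(S,L)$ is a polarised K3
surface of genus $g$, and $L$ is primitive by the Lefschetz hyperplane theorem.

We recall Beauville's argument \cite{Beauville} that deformations of the pair
$(W,S)$ produce the general $(S,L)$. As $\T_W\cong\Omega^2_W(S)$, there are
exact sequences
\[
0\to\T_W(-\log S)\to\T_W\to\Oh_S(L)\to0,\qquad
0\to\Omega^2_W\to\T_W(-\log S)\to\T_S\to0.
\]
We have $H^1(S,L)=0$, and $H^2(W,\T_W)=0$ by Akizuki--Nakano vanishing. The
first sequence gives $H^2(\T_W(-\log S))=0$, so the pair is unobstructed. By the
second sequence, the image of $H^1(\T_W(-\log S))\to H^1(\T_S)$ has codimension
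at most $h^{2,2}(W)=1$. Since $K_W$ deforms with $W$, this image lies in the
hyperplane tangent to the deformations of $(S,L)$, and so equals it. Thus
$\Def(W,S)\to\Def(S,L)$ is a submersion. The pairs $(W,S)$ form an algebraic
family, by a pluri-anticanonical embedding. Its image in $\mathcal F_g$ is
therefore constructible and dense, and contains a nonempty Zariski open set.

Finally we sweep out the cone, as in \cite{Pinkham,CS}. Let
$R_W=\bigoplus_{k\ge0}H^0(W,-kK_W)$, and let $s\in R_W$ be the equation of $S$,
of degree $1$. The morphism $s\colon\Spec R_W\to\A^1$ is flat because $R_W$ is a
domain. Kodaira vanishing gives $R_W/(s)=R$, so the fibre over $0$ is $X$. Every
other fibre is isomorphic to $W\setminus S$, which is smooth. This proves
Theorem \ref{thm!main}(i).\qed

\begin{rem}
The gap at $g=12$ is visible on the Kummer surfaces. The divisors of
Lemma \ref{lem!parity}(i) occur in every genus, and have
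$\chi(L-\delta)=g-13$. Those of Lemma \ref{lem!parity}(ii) have odd genus
$g=2d-3$, and $\chi(L-\delta)=g-11$. So one of the two constructions has
$\chi(L-\delta)\ge0$ precisely when $g=11$ or $g\ge13$.
\end{rem}

\begin{rem}
For a smooth curve $C\in|L|$, the kernel of the differential of $(S,C)\mapsto C$
is dual to $H^1(S,\Omega^1_S(L))$ \cite[\S5]{Beauville}. Hence the generic
finiteness theorem of Mori and Mukai, which is an input in \cite{CS}, is a
consequence of Theorem \ref{thm!kummer}.
\end{rem}

\end{document}
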